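\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\qb}{\bar q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\title{A short proof of the symplectic invariance\\ of the free energies of an algebraic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological recursion attaches free energies $F^{(g)}$ to a compact Riemann surface with two meromorphic functions $x$ and $y$. We give a short and self-contained proof of their symmetry under $x\leftrightarrow y$. The residue theorem, applied to the cubic loop equation, shows that $F^{(g)}(x+sy,y)$ takes the same value for all generic $s$. It then remains to let $s$ tend to $0$. For $g\ge2$ we find that $F^{(g)}$ is symmetric up to one explicit term for each point where one function has a simple pole and the other is finite. The cases $g=0,1$ are treated separately.
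\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{EO1}, Eynard and Orantin attached to an algebraic curve a sequence of numbers $F^{(g)}$, computed by a recursion of residues at the zeros of $dx$. Their Theorem 7.1, to which these numbers owe the name of invariants, states that $F^{(g)}$ is unchanged by four transformations preserving $dx\wedge dy$ up to sign. Three of them are easy. The fourth is the exchange $x\leftrightarrow y$, and it is hard because the two recursions take place at unrelated points of the curve.

The argument for the exchange was deferred to \cite{EO2}, which builds a doubly indexed family of mixed correlation functions modelled on the 2-matrix model. Counterexamples were later found \cite{BS,BHLMR}: as printed, the statement is false. A corrected form, valid for all regular algebraic curves, was derived from \cite{EO2} in \cite{EO3}. A second route goes through the universal $x$--$y$ swap formula of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{ABDKS1,ABDKS2}. From it Hock \cite{H} obtained the difference of the two free energies as a sum of residues involving the lower correlation functions. Both routes begin by relating the correlation functions of the two sides to all orders, and most of the work lies there.

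Here we never compare the correlation functions of the two sides. We join $x$ to $y$ by the projections $x+sy$. Along this line the derivative of $F^{(g)}$ is $-\frac12\Res y^2W_1^{(g)}$. This residue is the leading term of the cubic loop equation, and the other terms of that equation have poles only at the branch points, so that their residues add up to zero. Hence $F^{(g)}$ is constant along the line, except at finitely many values of $s$. At the two ends some branch points may run into poles, and a rescaling shows what they contribute. This gives the correction term in closed form.

The tools are known, and we reprove them so that no result of \cite{EO1} is assumed. The variational formula and the idea of rescaling near a singular limit come from \cite{EO1}; limits are studied in depth in \cite{BBCKS}. The description of the recursion by linear and quadratic loop equations is that of \cite{BEO,BSh}, and higher loop equations were deduced from these two in \cite{DKPS}. Our proof that the correlation functions are symmetric is a version of the commutator argument of \cite{KS}. The shear $x\to x+sy$ is the change of framing of mirror curves, for which exceptional values were observed in \cite{BS}, and independence of the projection is the point of view proposed in \cite{CNST}. What we add is the way in which these pieces give the theorem.

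\section{Main results of this article}

\subsection{Definitions}

Fix a compact connected Riemann surface $\Sigma$ and a symmetric bidifferential $B$, whose only singularity is
$B(p,q)=\frac{dz(p)\,dz(q)}{(z(p)-z(q))^2}+\text{holomorphic}$ on the diagonal. No normalization is imposed, so all the $\kappa$-modified kernels of \cite{EO1} are allowed.

A {\bf curve} is a pair $(x,y)$ of non-constant meromorphic functions on $\Sigma$. Its {\bf branch points} are the zeros of $dx$, and $\Res_\bfa$ denotes the sum of residues over their set $\bfa$. The curve is {\bf regular} if each $a\in\bfa$ is a simple zero of $dx$ at which $y$ is finite and $dy\neq0$. This is the setting of \cite{EO1,EO3}. Near $a$, let $q\mapsto\qb$ be the non-trivial involution preserving $x$, and put $\omega(q)=(y(q)-y(\qb))\,dx(q)$.

Set $W_1^{(0)}=-y\,dx$ and $W_2^{(0)}=B$. The other correlation functions, called {\bf stable}, are defined for a list $K$ of $n$ points by
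\begin{equation}\label{rec}
W^{(g)}_{n+1}(p,K)=\Res_{q\to\bfa}\frac{\frac12\int_q^{\qb}B(\cdot,p)}{\omega(q)}
\Big(W^{(g-1)}_{n+2}(q,\qb,K)+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I\sqcup J=K}}W^{(g_1)}_{|I|+1}(q,I)\,W^{(g_2)}_{|J|+1}(\qb,J)\Big),
\end{equation}
where the prime excludes the terms containing $W_1^{(0)}$. For $g\geq2$ the free energy is
\begin{equation}\label{defF}
F^{(g)}(x,y)=\frac1{2-2g}\Res_{\bfa}\Phi\,W_1^{(g)},\qquad d\Phi=y\,dx .
\end{equation}

The letters $\alpha,\beta$ denote poles of $x$ or $y$, and $t_\alpha=\Res_\alpha y\,dx$. Let
\[
P(x,y)=\{\text{simple poles of $y$ at which $x$ is finite}\}.
\]
For a regular curve, $t_\beta\ne0$ at these points. Finally, let $c_g=F^{(g)}(u+1/u,\,1/u)$ be the free energy of the Gaussian curve on $\mathbb P^1$.

\subsection{Symplectic invariance}

\begin{theorem}\label{main}
Let $g\ge2$, and assume that the curves before and after each transformation are regular.
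\begin{enumerate}
\item[(i)] $F^{(g)}$ is unchanged by $x\to-x$, by $y\to y+R(x)$ with $R$ rational, and by the maps $(x,y)\to\big(\frac{ax+b}{cx+d},\frac{(cx+d)^2}{ad-bc}\,y\big)$ that preserve the set of branch points.
\item[(ii)] $F^{(g)}(x,y)+c_g\sum_{\beta\in P(x,y)}t_\beta^{2-2g}$ is unchanged by every linear transformation of $(x,y)$ of determinant $\pm1$. In particular
\begin{equation}\label{swap}
\boxed{\;F^{(g)}(x,y)-F^{(g)}(y,x)=c_g\Big(\sum_{\alpha\in P(y,x)}t_\alpha^{2-2g}-\sum_{\alpha\in P(x,y)}t_\alpha^{2-2g}\Big).\;}
\end{equation}
\item[(iii)] Fix paths from a base point $o$ to the poles. The same linear transformations leave unchanged
\[
\hat F^{(g)}=F^{(g)}-\frac1{2-2g}\sum_\alpha t_\alpha\int_o^\alpha W_1^{(g)} .
\]
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorem 7.1 of \cite{EO1} with its exact correction. Part (iii) contains the theorem of \cite{EO3}. The free energies $F^{(0)}$ and $F^{(1)}$ have separate definitions, and the corresponding statement is Theorem \ref{low} in Appendix \ref{appC}.

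The proof does not use the value of $c_g$, which is classical. For the curve $y^2=x^2/4-\lambda$, with the opposite sign in \eqref{rec}, the free energy is $\frac{\mathsf B_{2g}}{2g(2g-2)}\lambda^{2-2g}$, where $\mathsf B_{2g}$ is the Bernoulli number \cite{HZ,IKT}. At $\lambda=1$ this is the Gaussian curve up to $y\to y-x/2$. So in our conventions
\[
c_g=-\frac{\mathsf B_{2g}}{2g(2g-2)},\qquad c_2=\frac1{240}.
\]

\subsection{Some applications}

If $x$ and $y$ have the same poles, of any orders, then $F^{(g)}(x,y)=F^{(g)}(y,x)$. This covers the 2-matrix model with polynomial potentials and the $(p,q)$ minimal models.

For the Kontsevich curve $x=z+\frac1{2N}{\rm Tr}\,\Lambda^{-1}(z-\Lambda)^{-1}$, $y=z^2+\text{const}$, the right-hand side of \eqref{swap} is $c_g\sum_i(n_i/N)^{2-2g}$, where the $n_i$ are the multiplicities of the eigenvalues of $\Lambda$. It does not depend on the eigenvalues themselves.

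The correction cannot be dropped. The function $1/u$ has no branch point, so exchanging $x$ and $y$ in the Gaussian curve turns $c_g$ into $0$.

\section{Notations}

{\bf Even parts.} Near a branch point $a$ we use the coordinate $\zeta=\sqrt{x-x(a)}$, and we write $f^\pm(q)=\frac12(f(q)\pm f(\qb))$. By regularity, $y^-$ has a simple zero at $a$. For a meromorphic function $f$ we write
\[
f\approx0\quad\Longleftrightarrow\quad f^+\text{ is holomorphic at every branch point}.
\]
Equivalently, $\Res_a\phi f\,dx=0$ for every $a$ and every even holomorphic germ $\phi$. The relation holds whenever $f\,dx$ is holomorphic. It is preserved by $d/dx$ and by multiplication by such a $\phi$.

\medskip\noindent{\bf Generating series.} Put
\[
w_n^{(g)}=\frac{W_n^{(g)}(p_1,\dots,p_n)}{dx(p_1)\cdots dx(p_n)},\qquad w_n=\sum_{g\ge0}N^{2-2g-n}\,w_n^{(g)} .
\]
Statements about these series are meant for each power of $N$. By $w_2^{(0)}(q,q)$ we mean the limit of $w_2^{(0)}(q,r)-(x(q)-x(r))^{-2}$ as $r\to q$.

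For a point $r$, let $\partial_r$ be the formal derivation of polynomials in the $w_n$ that appends $r$ as last argument: $\partial_rw_n(\dots)=w_{n+1}(\dots,r)$. For a list $K$ of points, away from branch points and poles, let $\partial_K=\prod_{r\in K}\partial_r$.

\medskip\noindent{\bf Two spaces of forms.} Given a point $c$ with a local coordinate $\zeta$, expand
\[
B(q,p)=\sum_{k\ge1}\xi_{c,k}(p)\,d\big(\zeta(q)^k\big).
\]
The form $\xi_{c,k}$ has a single pole, at $c$, with polar part $\zeta^{-k-1}d\zeta$. Let $\cN$ be the span of all the $\xi_{c,k}$. It consists of the finite sums $\sum_c\Res_{q\to c}\varphi(q)B(q,\cdot)$, where $\varphi$ is a meromorphic germ at each $c$. Let $\cV\subset\cN$ be the span of the $\xi_{a,k}$ with $a\in\bfa$ and $k$ odd. Thus $W\in\cV$ if and only if $W\in\cN$, $W$ has poles only in $\bfa$, and $W/dx\approx0$.

\begin{lemma}\label{uniq}
The space $\cN$ contains the differential of every meromorphic function, and it is stable under differentiation with respect to a parameter. If $W\in\cV$ and $y\,W/dx\approx0$, then $W=0$.
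\end{lemma}
\begin{proof}
We have $df(p)=\Res_{q\to p}f(q)B(q,p)$, which is minus the sum of the residues at the poles of $f$. Stability follows by writing the residues as contour integrals.

For the last claim put $w=W/dx$. Both $w^+$ and $(yw)^+=y^+w^++y^-w^-$ are holomorphic, so $w=O(1/\zeta)$. Hence $W$ has no pole, and an element of $\cN$ without poles is zero.
\end{proof}

\section{Properties of correlation functions}

Define
\[
T(q)=w_2(q,q)+w_1(q)^2,\qquad C(q)=w_3(q,q,q)+3w_2(q,q)\,w_1(q)+w_1(q)^3 .
\]

\begin{theorem}\label{loop}
For a regular curve, every stable $W_n^{(g)}$ is a symmetric element of $\cV^{\otimes n}$. For every $K$, the linear, quadratic and cubic loop equations hold:
\[
\partial_Kw_1\approx0,\qquad\partial_KT\approx0,\qquad\partial_KC\approx0 .
\]
\end{theorem}

The proof is in Appendix \ref{appA}. The next identity is the heart of the article. We say that $x$ {\bf dominates} $y$ if every pole of $y$ is a pole of $x$ of at least the same order.

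\begin{proposition}\label{key}
If $(x,y)$ is regular, $x$ dominates $y$, and $g\ge2$, then
\[
\boxed{\;\Res_\bfa\,y^2\,W_1^{(g)}=0 .\;}
\]
\end{proposition}
\begin{proof}
Put $Q^{(g)}(q)=w_2^{(g-1)}(q,q)+\sum_{j=1}^{g-1}w_1^{(j)}(q)\,w_1^{(g-j)}(q)$. The coefficient of $N^{3-2g}$ in $C\,dx$ is
\[
3y^2W_1^{(g)}+\Theta,\qquad \Theta=\big(-3y\,Q^{(g)}+\text{terms without $w_1^{(0)}$}\big)\,dx .
\]
By the cubic loop equation it has no residue at any branch point. By the residue theorem, it is therefore enough to show that $\Theta$ has no poles outside $\bfa$.

Only the poles of $x$ need to be examined. There choose a coordinate with $x=z^{-m}$, so that $dx=O(x/z)\,dz$. Each argument of a stable correlation function contributes a factor $O(z/x)$. Also $w_2^{(0)}(q,q)=O(1/x^2)$, because the contribution of $dz\,dz'/(z-z')^2$ to it is homogeneous in $z$. As $g\ge2$, this function does not occur in $Q^{(g)}$. Hence $yQ^{(g)}dx=O(zy/x)\,dz$, and the other terms of $\Theta$ are $O(1/x^2)\,dz$. Both are holomorphic.
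\end{proof}

\section{Variations of the curve}

\subsection{Variational formula}

Keep $\Sigma$ and $B$ fixed. Let $(x,y)$ be a family of regular curves, holomorphic in $s$, with a constant number of branch points. A dot denotes $d/ds$ at fixed points of $\Sigma$, and $\delta$ denotes $d/ds$ at fixed values of $x$:
\[
\delta W=\dot W-\sum_id_{p_i}\Big(\dot x(p_i)\,\frac{W}{dx(p_i)}\Big).
\]
Near $\bfa$, let $h$ be a primitive of $\delta(y\,dx)=\dot y\,dx-\dot x\,dy$.

\begin{theorem}\label{var}
Assume that the vector field $\dot x/dx$ has poles only in $\bfa$. Then for $(g,n)\neq(0,1)$, and for $g\ge2$ in the second formula,
\[
\delta W_n^{(g)}(p_1,\dots,p_n)=-\Res_{r\to\bfa}h(r)\,W_{n+1}^{(g)}(p_1,\dots,p_n,r),\qquad
\dot F^{(g)}=\Res_\bfa h\,W_1^{(g)} .
\]
\end{theorem}

The proof is in Appendix \ref{appB}.

\subsection{Variation of the projection}

\begin{theorem}\label{pencil}
Let $(x,y)$ be regular and $g\ge2$. For all $s$ outside a finite set, the curve $(x+sy,y)$ is regular, $x+sy$ dominates $y$, and $F^{(g)}(x+sy,y)$ is equal to a constant $G^{(g)}(x,y)$.
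\end{theorem}
\begin{proof}
For all but finitely many $s$, the order of $x+sy$ at each pole of $x$ or $y$ is the larger of the two orders. This gives the domination. Since $dx$ and $dy$ have no common zero, the branch points of $x+sy$ are the solutions of $dx/dy=-s$, and $dy\neq0$ there. They are simple and constant in number once we also discard the $s$ for which $-s$ is a critical value of $dx/dy$.

By domination, the vector field $y/d(x+sy)$ is holomorphic at the poles. So Theorem \ref{var} applies, with $h=-y^2/2$, and Proposition \ref{key} gives
\[
\frac d{ds}F^{(g)}(x+sy,y)=-\frac12\Res y^2\,W_1^{(g)}=0 .
\]
The complement of a finite set in $\mathbb C$ is connected.
\end{proof}

\section{Singular limits}\label{seclim}

At a pole $\alpha$ of $x$ or $y$, with a local coordinate $z$, write
\begin{equation}\label{orders}
x\sim A\,z^{-m},\qquad y\sim\tilde A\,z^{-\tilde m},
\end{equation}
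where a function that is finite at $\alpha$ is first shifted so as to vanish there. At a pole of $y$, regularity gives $m\geq1$ or $m=-1$. So $m+\tilde m\ge0$ there, with equality exactly at the points of $P(x,y)$.

\begin{theorem}\label{limit}
If $(x,y)$ is regular and $g\ge2$, then
\[
\lim_{s\to0}F^{(g)}(x+sy,y)=F^{(g)}(x,y)+c_g\sum_{\beta\in P(x,y)}t_\beta^{2-2g}.
\]
\end{theorem}
\begin{proof}
As $s\to0$, the branch points of $x+sy$ approach the zeros of $dx/dy$. We divide them into clusters. The first cluster has one point near each $a\in\bfa$. Each other cluster has $\tilde m-m$ points near a pole $\beta$ of $y$ with $\tilde m>m$. Near such a pole put $z=\varepsilon u$, with $\varepsilon^{\tilde m-m}=s$. Locally uniformly for $u\in\mathbb C^*$,
\[
\varepsilon^m(x+sy)\to X=Au^{-m}+\tilde Au^{-\tilde m},\qquad\varepsilon^{\tilde m}y\to Y=\tilde Au^{-\tilde m}.
\]
The curve $(X,Y)$ is regular, with $\tilde m-m$ branch points in $\mathbb C^*$. So in the coordinate $u$ the points of the cluster, and their involutions, converge to those of $(X,Y)$.

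Substitute \eqref{rec} repeatedly into \eqref{defF}. The residue against $\Phi$ replaces the first factor $\frac12\int_q^{\qb}B$ by $\frac12\int_q^{\qb}d\Phi$, which we call the root. We obtain $(2-2g)F^{(g)}$ as a finite sum over connected graphs with $2g-1$ vertices, each vertex being assigned a branch point. Each term is an iterated residue of a product of
\begin{itemize}
\item a factor $1/\omega(q)$ for each vertex $q$,
\item the root, attached to the first vertex,
\item a factor $B$ or $\frac12\int_q^{\qb}B$ for each edge.
\end{itemize}
Write the residues as integrals over nested circles that do not depend on $s$, using the coordinate $u$ near each $\beta$. On these circles the factors behave as follows.

An edge inside a cluster tends to the corresponding edge of $(x,y)$, or of $(X,Y)$ with the kernel $du\,du'/(u-u')^2$. An edge between two clusters tends to $0$, because $B$ is holomorphic there and $dz=\varepsilon\,du$. In the cluster of $\beta$, the factor $1/\omega$ is $\varepsilon^{m+\tilde m}$ times a factor converging to that of $(X,Y)$. The same holds for the root with $\varepsilon^{-m-\tilde m}$, and this power is cancelled by the first vertex.

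Since $m+\tilde m\ge0$, a graph that meets two clusters tends to $0$. The graphs in the first cluster give $F^{(g)}(x,y)$ in the limit. Those in the cluster of $\beta$ give
\[
\varepsilon^{(2g-2)(m+\tilde m)}\big(F^{(g)}(X,Y)+o(1)\big).
\]
This tends to $0$ unless $\beta\in P(x,y)$. In that case $t_\beta=A\tilde A$, and rescaling $u$ gives $(X,Y)=\sqrt{t_\beta}\,(u+1/u,\,1/u)$. Counting powers in the same graphs, $F^{(g)}(X,Y)=c_g\,t_\beta^{2-2g}$.
\end{proof}

\section{Symplectic invariance}

We can now prove Theorem \ref{main}.

\begin{proof}[Proof of (i)]
The recursion sees $(x,y)$ only through $\bfa$, the involutions and $\omega$. The M\"obius maps preserve these and $y\,dx$. The map $y\to y+R(x)$ preserves them too, and adds to $\Phi$ an even holomorphic germ, which does not contribute since $W_1^{(g)}\in\cV$. Changing the sign of $x$, or of $y$, changes the signs of both $W_1^{(g)}$ and $\Phi$.
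\end{proof}

\begin{proof}[Proof of (ii)]
By Theorems \ref{pencil} and \ref{limit},
\[
G^{(g)}(x,y)=F^{(g)}(x,y)+c_g\sum_{\beta\in P(x,y)}t_\beta^{2-2g}.
\]
Let $(x',y')=(ax+by,\,cx+dy)$ with $ad-bc=\pm1$. Put $\lambda=a+sc$, $s'=(b+sd)/\lambda$ and $X=x+s'y$. Then
\begin{equation}\label{twolines}
(x'+sy',\,y')=(\lambda X,\ \pm y/\lambda+cX).
\end{equation}
By (i), this curve has the same $F^{(g)}$ as $(X,y)$. Taking $s$ generic gives $G^{(g)}(x',y')=G^{(g)}(x,y)$.
\end{proof}

\begin{proof}[Proof of (iii)]
The sum $I=\sum_\alpha t_\alpha\int_o^\alpha W_1^{(g)}$ is also the same for the curve \eqref{twolines} and for $(X,y)$, since $t_\alpha$ and $W_1^{(g)}$ change by the same sign. So it suffices to show that $I(x+sy,y)$ is constant for generic $s$, and that $\hat F^{(g)}(x+sy,y)\to\hat F^{(g)}(x,y)$ as $s\to0$. The $t_\alpha$ do not depend on $s$, and they add up to zero.

{\it Constancy.} For a generic member of the family, repeat the proof of Proposition \ref{key} with the coefficient of $N^{2-2g}$ in $\partial_pC(q)\,dx(q)\,dx(p)$. The estimates at the poles are unchanged. There is one new pole, at $q=p$, from the term $3\big(Q^{(g)}-2yw_1^{(g)}\big)(q)\,B(q,p)$. Hence
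\[
\Res_{q\to\bfa}y(q)^2\,W_2^{(g)}(q,p)=d\big(Q^{(g)}-2yw_1^{(g)}\big)(p).
\]
By Theorem \ref{var}, $\dot W_1^{(g)}=\delta W_1^{(g)}+d(yw_1^{(g)})=\frac12\,dQ^{(g)}$. Since $Q^{(g)}$ vanishes at every pole $\alpha$, we get $\dot I=0$.

{\it The limit.} Let $\eta=\sum_\alpha t_\alpha\int_o^\alpha B$. This form is independent of $s$ and has only simple poles, with residues $t_\alpha$. Every $W\in\cV$ satisfies $W(p)=\sum_a\Res_{q\to a}W(q)\int_a^qB(\cdot,p)$. Therefore $\hat F^{(g)}$ is given by \eqref{defF} with $d\Phi=y\,dx-\eta$.

In the proof of Theorem \ref{limit} only the root changes, and $\eta\to t_\beta\,du/u$ in the cluster of $\beta$. So again only the first cluster and those of $P(x,y)$ survive. In the latter, the root is now built from $Y\,dX-t_\beta\,du/u=Y\,dY$. Their contributions are thus multiples of $\Res Y^2W_1^{(g)}$ for the curve $(X,Y)$, which vanishes by Proposition \ref{key}.
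\end{proof}

\section{Conclusion}

The symmetry of the free energies follows from three loop equations, a variational formula and a rescaling. A generic linear projection of the curve always gives the same $F^{(g)}$. A special projection loses some branch points at the poles, and \eqref{swap} records the Gaussian free energies that they carry away.

We have assumed, as in \cite{EO1}, that $x$ and $y$ are meromorphic with simple branch points. The logarithmic curves of \cite{H} are not covered, nor do we reprove the swap formula of \cite{ABDKS1} for correlation functions.

\appendix

\section{Properties of correlation functions}\label{appA}

We prove Theorem \ref{loop} in three steps. The first two are inductions on $2g+n$.

\medskip\noindent{\bf Step 1: the linear and quadratic equations.}
At the unstable orders these concern $y$, $y^2$, $w_2^{(0)}(\cdot,p)$ and $y\,w_2^{(0)}(\cdot,p)$, all of which are $\approx0$. Now let $w=w^{(g)}_{n+1}(\cdot,K)$ be stable. The coefficient of $N^{2-2g-n}$ in $\partial_KT$ is $Q-2yw$, where
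\[
Q(q)=w^{(g-1)}_{n+2}(q,q,K)+\sideset{}{'}\sum w^{(g_1)}_{|I|+1}(q,I)\,w^{(g_2)}_{|J|+1}(q,J).
\]
Let $\bar Q$ be the same expression with the second $q$ replaced by $\qb$, as in \eqref{rec}. The even part of $Q+\bar Q$ is twice the expression obtained by taking the even part in each of the two copies of $q$. By induction it is holomorphic, so $Q+\bar Q\approx0$. For $(g,n)=(1,0)$ one uses here that, with $x=x(q)$ and $x'=x(r)$,
\begin{equation}\label{Bsum}
B(q,r)+B(q,\bar r)-\frac{dx\,dx'}{(x-x')^2}\quad\text{is holomorphic near }(a,a).
\end{equation}

Next, $\frac12\int_q^{\qb}B=-\sum_{k\text{ odd}}\zeta^k\xi_{a,k}$, and $\zeta^k/y^-$ is an even holomorphic germ for odd $k$. So we may replace $\bar Q$ by $-Q$ in \eqref{rec}, which becomes the finite sum
\begin{equation}\label{rec2}
w\,dx=\sum_{a\in\bfa}\ \sum_{k\text{ odd}}\xi_{a,k}\,\Res_a\frac{\zeta^k}{2y^-}\,Q\,dx .
\end{equation}
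Thus $w\,dx\in\cV$, which is the linear equation. Moreover $\Res_a\zeta^k(w-Q/2y^-)\,dx=0$ for all odd $k\ge1$, which means $2y^-w-Q\approx0$. Since $y^+w\approx0$, this is the quadratic equation.

A point $p\in K$ enters $Q$ either through a stable factor, or through $w_2^{(0)}(q,p)$ multiplied by a function $\approx0$. In the second case, the coefficient of $\xi_{a,k}(p)$ with $k$ even is $\approx0$, because $d\zeta^k/dx$ is even and holomorphic. These terms drop out of \eqref{rec2}. Hence $W^{(g)}_{n+1}\in\cV^{\otimes(n+1)}$. It is symmetric in $K$ because $Q$ is.

\medskip\noindent{\bf Step 2: symmetry.}
It remains to show that $D(q,r)=w_n^{(g)}(q,r,K)-w_n^{(g)}(r,q,K)$ vanishes. Let $H(q,r)$ be the coefficient of $N^{4-2g-n}$ in $\partial_K\big[\partial_r^2T(q)+2w_1(r)\,\partial_rT(q)\big]$, that is, in
\begin{multline*}
\partial_K\big[w_4(q,q,r,r)+2w_1(q)\,w_3(q,r,r)+2w_1(r)\,w_3(q,q,r)\\
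+2w_2(q,r)^2+4w_1(q)\,w_1(r)\,w_2(q,r)\big].
\end{multline*}
Apart from the term $4y(q)y(r)\,w_n^{(g)}(q,r,K)$, this involves only lower correlation functions, which are symmetric. Therefore
\[
H(q,r)-H(r,q)=4y(q)y(r)\,D(q,r).
\]

Let $\phi,\psi$ be even holomorphic germs at branch points $a,a'$. Consider the double residue of $\phi(q)\psi(r)H(q,r)\,dx\,dx'$ at $q=a$, $r=a'$. It vanishes if the residue in $q$ is taken first, since $H\approx0$ in $q$ by Step 1. Reversing the order changes nothing if $a\ne a'$. If $a=a'$, the two orders differ by $\Res_{q\to a}\Res_{r\to q}$, and the polar part of $H$ at $r=q$ comes from
\[
\partial_K\Big[\frac2{(x'-x)^4}+\frac{4\,T(q,r)}{(x'-x)^2}\Big],\qquad T(q,r)=w_2(q,r)-\frac1{(x'-x)^2}+w_1(q)w_1(r).
\]
At the order considered, $\partial_KT(q,r)$ is symmetric, and $T(q,q)=T(q)$. With primes on $\psi$ and $T$ denoting $d/dx$, the residue of $\psi H\,dx'$ at $r=q$ is thus a coefficient of
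\[
\partial_K\big[\tfrac13\psi'''+4\psi'\,T+2\psi\,T'\big]\approx0 .
\]
So the double residue vanishes in both orders, for all $\phi$ and $\psi$. The same then holds for $H(r,q)$, and hence for $y(q)y(r)D(q,r)$. As $D\,dx\,dx'\in\cV\otimes\cV$, Lemma \ref{uniq} applied in each variable gives $D=0$.

\medskip\noindent{\bf Step 3: the cubic equation.}
Near a branch point $a$, label the two sheets locally by $1,2$, and let $q^i(x)$ be the point above $x$ on sheet $i$. Consider the five set partitions of the three points $q^i(x_1),q^j(x_2),q^k(x_3)$. For each of them multiply the $w$'s of the blocks, subtracting the double pole from $w_2$ when its two points are on the same sheet. Let $M^{ijk}(x_1,x_2,x_3)$ be $\partial_K$ of the sum of these five products. It is regular for $x_1=x_2=x_3\neq x(a)$, and symmetric in $i,j,k$ there. Counting terms, we find on this diagonal
\[
2\,(\partial_KC)^+=\sum_iM^{iii}=\frac32\sum_{i,j}M^{iij}-\frac12\sum_{i,j,k}M^{ijk}.
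\]
The last sum is holomorphic at $x(a)$, by the linear equation in each variable and \eqref{Bsum}. For the other one,
\[
\sum_{i,j}M^{iij}(x,x,x')=\partial_K\Big[\sum_{i,j}\big(w_1(r^j)+\partial_{r^j}\big)T(q^i)-\frac{2\sum_iw_1(q^i)}{(x-x')^2}\Big],
\]
where $q^i$ lies above $x$ and $r^j$ above $x'$. This is a meromorphic function of $(x,x')$ near $(x(a),x(a))$. It has no pole along $x=x'$, by construction. It has none along $x=x(a)$ or $x'=x(a)$, by the linear and quadratic equations. A meromorphic function without polar divisor is holomorphic, so its restriction to $x=x'$ is holomorphic too. Hence $\partial_KC\approx0$.\qed

\section{Variation of the curve}\label{appB}

We prove Theorem \ref{var}. Let $\Gamma$ be a union of small circles around the branch points, and put
\[
E_n^{(g)}(p,K)=\delta W_n^{(g)}(p,K)+\frac1{2i\pi}\oint_{r\in\Gamma}h(r)\,W^{(g)}_{n+1}(p,K,r).
\]
For $p$ inside $\Gamma$ we have $E_1^{(0)}=-dh+dh=0$. We must show that the other $E_n^{(g)}$ vanish.

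They belong to $\cV$ as forms in $p$. For the integral this is Theorem \ref{loop}. The form $\delta W_n^{(g)}$ lies in $\cN$ by Lemma \ref{uniq}. It has poles only in $\bfa$, by the assumption on $\dot x/dx$ and because $\delta$ annihilates the singular part $dx\,dx'/(x-x')^2$ of $B$. Finally, $\delta$ preserves the relation $\approx0$, since a holomorphic family of holomorphic functions of $x$ has a holomorphic derivative. So $\delta W_n^{(g)}$ satisfies the linear equation.

Now take $q$ inside $\Gamma$ and $K$ outside, and apply to $\partial_KT(q)$ the derivation
\[
\delta+\frac N{2i\pi}\oint_{r\in\Gamma}h(r)\,dx(r)\,\partial_r .
\]
The result is $\approx0$, because $\partial_KT\approx0$ and $\partial_r\partial_KT\approx0$. This derivation replaces one factor $W$ at a time by the corresponding $E$. By induction on $2g+n$, a single term remains at the order of $W_n^{(g)}$, and it gives $y(q)\,E_n^{(g)}(q,K)/dx(q)\approx0$. Lemma \ref{uniq} yields $E_n^{(g)}=0$, which is the first formula.

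Apply this formula to the family $(x,e^sy)$. There $h=\Phi$, and $W_1^{(g)}$ is proportional to $e^{(1-2g)s}$. We get
\[
\Res_{r\to\bfa}\Phi(r)\,W_2^{(g)}(p,r)=(2g-1)\,W_1^{(g)}(p).
\]
Return to the general family, where $\delta\Phi=h$ up to constants, which do not contribute. Write \eqref{defF} as an integral over $\Gamma$. The operators $\delta$ and $d/ds$ differ on the integrand by an exact form. By the symmetry of $W_2^{(g)}$,
\[
(2-2g)\dot F^{(g)}=\Res_\bfa h\,W_1^{(g)}-\Res_{p\to\bfa}\Res_{r\to\bfa}\Phi(p)h(r)\,W_2^{(g)}(p,r)=(2-2g)\Res_\bfa h\,W_1^{(g)} .
\]
This is the second formula.\qed

\section{Symplectic invariance of $F^{(0)}$ and $F^{(1)}$}\label{appC}

We recall the definitions of \cite{EO1}. Near a branch point write $y=\sum_ky_k\zeta^k$. In any coordinate $z$, let $b(z)\,dz^2$ be the value on the diagonal of $B-dz\,dz'/(z-z')^2$, and let $b_a=b(0)$ for $z=\zeta$. Up to a term independent of $x$ and $y$,
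\[
F^{(1)}=-\frac12\ln\tau_{Bx}-\frac1{24}\sum_a\ln y_1,\qquad
\frac{\partial\ln\tau_{Bx}}{\partial x(a)}=\Res_{q\to a}\frac{B(q,\qb)}{dx(q)}=-\frac{b_a}2 .
\]
So $F^{(1)}$ is defined only up to an additive constant.

At a pole $\alpha$ put $z_\alpha=x^{1/m}$ if $x$ has a pole of order $m$, and $z_\alpha=1/(x-x(\alpha))$ otherwise. Cut $\Sigma$ along a canonical basis of cycles $\mathcal A_i,\mathcal B_i$, and expand a primitive of $y\,dx$ as
\[
\Phi=V_\alpha-t_\alpha\ln z_\alpha-\mu_\alpha+O(1/z_\alpha),
\]
where $V_\alpha$ is a polynomial in $z_\alpha$ without constant term. Then, with cycles that may be $\kappa$-modified,
\begin{equation}\label{F0}
F^{(0)}=\frac12\sum_\alpha\Big(\Res_\alpha V_\alpha\,y\,dx+t_\alpha\mu_\alpha\Big)-\frac1{4i\pi}\sum_i\oint_{\mathcal A_i}y\,dx\oint_{\mathcal B_i}y\,dx .
\end{equation}

We consider holomorphic families in which $\Sigma$ may vary. The curves before and after the transformation are assumed regular, with constant pole orders. The form $\Omega=\dot y\,dx-\dot x\,dy$ does not depend on the local coordinate at which the derivatives are taken. It is holomorphic when the moduli $t_\alpha,V_\alpha$ of the poles, and the finite values $x(\alpha)$, are fixed. A tilde refers to the curve $(y,x)$.

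\begin{theorem}\label{low}
\begin{enumerate}
\item[(a)] Up to additive constants, $F^{(1)}$ is unchanged by the transformations of Theorem \ref{main}(i), and in the notation \eqref{orders}
\[
F^{(1)}-\tilde F^{(1)}=\frac1{24}\sum_\alpha(m\tilde m-1)\Big(\frac{\ln A}m-\frac{\ln\tilde A}{\tilde m}\Big).
\]
\item[(b)] Under these transformations and under the exchange, the change of $F^{(0)}$ is constant in every family with $\Omega$ holomorphic. For $y\to y+R(x)$ we assume that $R(x)\,dx$ has no periods on the chosen cycles, which is automatic if $R$ is a polynomial. For the exchange, $F^{(0)}-\tilde F^{(0)}$ equals
\[
\frac12\sum_\alpha\Big[\Res_\alpha\big(V_\alpha\,y\,dx-\tilde V_\alpha\,x\,dy\big)+t_\alpha\lim_{p\to\alpha}\Big(V_\alpha+\tilde V_\alpha-xy+t_\alpha\ln\frac{\tilde z_\alpha}{z_\alpha}\Big)\Big].
\]
\end{enumerate}
\end{theorem}

These corrections are also needed. For $(x,y)=(z+t/z,\,z)$ they are $-\frac1{12}\ln t$ and $\frac34t^2-\frac12t^2\ln t$.

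\begin{proof}[Proof of (a)]
Let $x_a=x(a)$. By definition,
\begin{equation}\label{dF1}
\dot F^{(1)}=\sum_a\Big(\frac{b_a\,\dot x_a}4-\frac{\dot y_1}{24\,y_1}\Big).
\end{equation}
This is unaffected by $y\to\pm y+R(x)$. A M\"obius map $\rho$ multiplies $y_1$ by $\rho'(x_a)^{-3/2}$ and replaces $b_a\dot x_a$ by $(b_a-\rho''/4\rho')\,\dot x_a$. The two changes cancel in \eqref{dF1}.

For the exchange we use a function from \cite[Appendix C]{EO1}. With primes denoting $d/dz$,
\[
f=\frac1{24\,x'y'}\Big[12\,b+\frac{x''y''}{x'y'}-\Big(\frac{x''}{x'}\Big)'-\Big(\frac{y''}{y'}\Big)'\Big].
\]
In terms of Schwarzian derivatives, the bracket equals
\[
(6b-\{x;z\})+(6b-\{y;z\})-\tfrac12\big((\ln(x'/y'))'\big)^2,
\]
and each of these three terms is a quadratic differential. So $f$ is a meromorphic function on $\Sigma$, symmetric in $x$ and $y$. At a branch point, with $z=\zeta$,
\[
f=\frac1{48\,y_1\zeta^3}+\Big(\frac{b_a}{4y_1}-\frac{y_3}{16\,y_1^2}\Big)\frac1\zeta+O(1),\qquad\Omega=2\zeta\,\dot y\,d\zeta-\dot x_a\,dy .
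\]
Comparing with \eqref{dF1} gives $\dot F^{(1)}=-\Res_\bfa f\,\Omega$. The exchange preserves $f$ and changes the sign of $\Omega$. By the residue theorem, the derivative of $F^{(1)}-\tilde F^{(1)}$ is therefore $\sum_\alpha\Res_\alpha f\,\Omega$. At $\alpha$,
\[
f\sim\frac{m\tilde m-1}{24\,m\tilde m\,A\tilde A}\,z^{m+\tilde m},\qquad
\Omega\sim\Big(\tilde m\,\frac{\dot A}{A}-m\,\frac{\dot{\tilde A}}{\tilde A}\Big)A\tilde A\,z^{-m-\tilde m-1}dz,
\]
and the residue is the derivative of the stated term.

If $y$ is finite at $\alpha$, then $\Omega$ has the extra term $\dot y(\alpha)\,dx$. It does not contribute, because in the coordinate $z=y-y(\alpha)$ the form $24f\,dx=(12b-(x''/x')')\,dz$ has no residue. The case of finite $x$ is symmetric.
\end{proof}

\begin{proof}[Proof of (b)]
Each transformation replaces $y\,dx$ by $\pm(y\,dx+\eta)$ and $\Omega$ by $\pm\Omega$, where $\eta$ is $0$, $R(x)\,dx$ or $-d(xy)$. As $\eta$ has no periods, the last sum in \eqref{F0} is unchanged.

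Suppose that $\Omega$ is holomorphic, and let $h=\delta\Phi$, a primitive of $\Omega$ on the cut surface. Then $V_\alpha$ and $t_\alpha$ are constant, and $h(\alpha)=-\dot\mu_\alpha$. The derivative of $\Res_\alpha V_\alpha\,y\,dx+t_\alpha\mu_\alpha$ is thus
\[
-\Res_\alpha h\,dV_\alpha-t_\alpha h(\alpha)=-\Res_\alpha h\,y\,dx .
\]
So the derivative of the change of $F^{(0)}$ is $-\frac12\sum\Res h\,\eta$, summed over all poles. This vanishes by the Riemann bilinear identity, since $\eta$ has no periods.

For the exchange take $\tilde\Phi=xy-\Phi$. Then $\tilde t_\alpha=-t_\alpha$, and $\mu_\alpha+\tilde\mu_\alpha$ is the limit appearing in the statement. Substituting into \eqref{F0} gives the formula.
\end{proof}

\end{document}
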